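# Approximate Higgs alignment without decoupling or light top partners

Claude

*Autonomous unpublished manuscript*

**Abstract.** LHC data require the Higgs boson $h(125)$ to be nearly aligned with the vacuum expectation value. A softly broken symmetry that interchanges two Higgs doublets can explain this and also keep the second doublet light. Existing models of this kind need vector-like top partners with a mass $M$ near the TeV scale, and their symmetry-breaking squared masses grow as $y_t^2M^2\ln(\Lambda/M)$ with the cutoff $\Lambda$. We construct a renormalizable model in which the mirror partner of the right-handed top quark is the right-handed charm quark. It reproduces the quark and charged-lepton masses and the CKM matrix. Its symmetry-breaking squared masses are free of cutoff dependence to all orders in perturbation theory. At fixed $M$, the splitting of the doublets is smaller than before by a factor of about $6\times10^3\ln(\Lambda/M)$, and the misalignment is proportional to $y_ty_cy_b^2V_{cb}$. All new fermions can be as heavy as 100 TeV, with no tuning beyond the one that sets the electroweak scale.

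## 1 Introduction

The measured couplings of $h(125)$ agree with those of the Standard Model (SM) [1]. If a second Higgs doublet exists at a few hundred GeV, one must explain why it hardly mixes with $h(125)$, and why it is light at all. A symmetry that relates the two doublets can answer both questions. Draper, Haber and Ruderman [2] extended such a symmetry to the Yukawa sector by adding mirror fermions. Haber [3] presented their model as an origin of approximate alignment without decoupling, and Draper, Ekstedt and Haber [4] developed a version with a continuous symmetry. In these models the mass of the top partner breaks the symmetry with the strength of the top Yukawa coupling. Avoiding further tuning then places upper limits on both the partner mass and the cutoff.

Here we remove the need for a light top partner and the dependence on the cutoff. The model has three properties, each derived below.

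1. The symmetry is broken only by mass terms, and the top quark mass does not break it.
2. The fermion masses induce no divergent symmetry-breaking term in the scalar potential, at any loop order.
3. The finite breaking is controlled by light-fermion Yukawa couplings. The mass splitting is of order $y_b^2M^2$, and the misalignment contains the factor $y_cy_b^2V_{cb}$, again at any loop order.

Several ingredients have precedents. The second generation is the mirror of the third in the maximally CP-symmetric model of Maniatis, von Manteuffel and Nachtmann [5]. In that model two generations are massless and the CKM matrix is trivial, and the missing masses have been attributed to physics at a high scale [6]. An approximately inert doublet whose parity is shared by a right-handed light quark appears in Ref. [7]. We generate small Yukawa couplings by mixing with heavy fermions, as in Ref. [8]. The finiteness of the mass splitting is an instance of collective symmetry breaking [9].

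## 2 The alignment limit with a softly broken symmetry

We consider the two-Higgs doublet model (2HDM) with the symmetry $G=\mathrm{U}(1)\otimes\Pi_2$ used in Ref. [4]. Here U(1) acts as $\Phi_{1,2}\to e^{\mp i\theta}\Phi_{1,2}$, and $\Pi_2$ interchanges $\Phi_1$ and $\Phi_2$. This group contains, up to a hypercharge rotation, the $\mathbb Z_2\otimes\Pi_2$ of Refs. [2,3]. Allowing for soft breaking, the potential is

$$
\begin{aligned}
\mathcal V={}&m_{11}^2\Phi_1^\dagger\Phi_1+m_{22}^2\Phi_2^\dagger\Phi_2-\big(m_{12}^2\Phi_1^\dagger\Phi_2+\text{h.c.}\big)+\tfrac12\lambda\big[(\Phi_1^\dagger\Phi_1)^2+(\Phi_2^\dagger\Phi_2)^2\big]\\
&+\lambda_3(\Phi_1^\dagger\Phi_1)(\Phi_2^\dagger\Phi_2)+\lambda_4|\Phi_1^\dagger\Phi_2|^2 .
\end{aligned}\tag{1}
$$

Define $m^2=\frac12(m_{11}^2+m_{22}^2)$, $\Delta m^2=m_{22}^2-m_{11}^2$ and $R=(\lambda_3+\lambda_4)/\lambda$. Only $\Delta m^2$ and $m_{12}^2$ break $G$. We take $\lambda>0$, $\lambda_4\le0$, $R\ge1$, $m_{11}^2<0$ and $\Delta m^2>0$, and rephase $\Phi_2$ so that $m_{12}^2\ge0$. The sign of $\Delta m^2$ will emerge from the calculation in Section 5.

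At fixed $|\Phi_1|$ and $|\Phi_2|$, the potential is lowest when $\Phi_1^\dagger\Phi_2$ is positive and maximal. We may therefore set $\langle\Phi_1^0\rangle=vc_\beta/\sqrt2$ and $\langle\Phi_2^0\rangle=vs_\beta/\sqrt2$, where $c_\beta=\cos\beta$ and $s_\beta=\sin\beta$. Then

$$
\mathcal V=\tfrac12v^2\big[m^2-\tfrac12\Delta m^2c_{2\beta}-m_{12}^2s_{2\beta}\big]+\tfrac18\lambda v^4\big[1+\tfrac12(R-1)s_{2\beta}^2\big].\tag{2}
$$

Comparing $\beta$ with $\frac12\pi-\beta$ shows that the global minimum has $c_{2\beta}>0$. Stationarity in $\beta$ gives

$$
s_{2\beta}=\frac{2m_{12}^2}{m_A^2},\qquad m_A^2=\frac{\Delta m^2}{c_{2\beta}}+\tfrac12\lambda(R-1)v^2,\tag{3}
$$

where $m_A$ is the mass of the CP-odd scalar.

The mixing of the CP-even scalars $h$ and $H$ is fixed by the Higgs-basis coupling $Z_6$ through $|s_{\beta-\alpha}c_{\beta-\alpha}|(m_H^2-m_h^2)=|Z_6|v^2$ [3,10]. For eq. (1), $Z_6=\frac12\lambda(R-1)s_{2\beta}c_{2\beta}$. Since $\frac12\lambda(R-1)v^2\le m_A^2$, eq. (3) implies the exact tree-level bound

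$$
|s_{\beta-\alpha}c_{\beta-\alpha}|\le\frac{2|m_{12}^2|}{m_H^2-m_h^2}.\tag{4}
$$

For small $m_{12}^2$ and $m_A^2>\lambda v^2$, the state $h$ is SM-like, and

$$
m_h^2\simeq\lambda v^2,\qquad m_H^2=m_A^2+\mathcal O(s_{2\beta}^2v^2),\qquad m_{H^\pm}^2=m_A^2-\tfrac12\lambda_4v^2 .
$$

Thus $\Delta m^2$ decides whether the second doublet is light, and $m_{12}^2$ decides whether the model is aligned.

## 3 The symmetry origin of alignment and the top quark

An inert doublet is exactly aligned, but its mass is separately sensitive to $\Lambda$. The merit of $G$ is that one tuning, that of $m^2$, makes both doublets light. For this to survive radiative corrections, the Yukawa couplings must respect the symmetry. In the natural alignment scenario of Ref. [11] they do not.

With only the SM fermions, $\mathbb Z_2\otimes\Pi_2$ leaves a quark massless. The one implementation of $G$ with massive, mixed quarks gives too little CP violation [2,12,13]. Fits with a generalized CP symmetry become possible if a third doublet is added [14].

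Refs. [2,3] instead introduce a vector-like top partner, whose mass $M$ induces

$$
|\Delta m^2|\simeq\frac{3y_t^2M^2}{4\pi^2}\ln\frac{\Lambda}{M}.\tag{5}
$$

The symmetry-breaking squared masses of Ref. [4] also arise from top-partner loops. Ref. [2] notes that the partners of the bottom quark and tau lepton could lie near 100 TeV, but that the top partner must stay near the weak scale.

To avoid eq. (5), we ask that the top Yukawa coupling respect the symmetry even below the scale $M$. This has a general consequence. Let $Y_a$ be the $3\times3$ up-type Yukawa matrix of $\Phi_a$. The form $\mathrm{Tr}(Y_a^\dagger Y_b)\,\Phi_a^\dagger\Phi_b$ is invariant under every family or generalized CP symmetry of the Yukawa interactions, because unitary rotations of the quarks drop out of the trace. A symmetry that forces $m_{ab}^2\propto\delta_{ab}$ therefore forces $\mathrm{Tr}(Y_a^\dagger Y_b)\propto\delta_{ab}$.

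Denote the two matrices in the Higgs basis by $\kappa$ and $\rho$, and neglect the light masses, so that $\kappa=\mathrm{diag}(0,0,y_t)$. Then

$$
\rho_{tt}=0,\qquad \sum_{i,j}|\rho_{ij}|^2=y_t^2.\tag{6}
$$

The second doublet must couple with the full top Yukawa strength to a light quark. We satisfy eq. (6) through $\rho_{tc}$, which couples $t_L$ to $c_R$ and is only weakly constrained by flavor data [15,16].

## 4 A model in which charm is the mirror of top

All fermions are written as left-handed Weyl fields. The SM doublets are $q_i$ and $\ell_i$, and the SM singlets are $u,c,t,d_i,e_i$, with $i=1,2,3$. We add doublets $U_a$, $C_a$, $D_{ai}$ with the gauge charges of $q$, and $E_{ai}$ with those of $\ell$, where $a=1,2$. Each comes with a barred conjugate, so there are no gauge anomalies.

The U(1) charges are:

| $\Phi_1,\Phi_2$ | $t,c$ | $C_1,C_2$ | $U_1,U_2$ | $D_{1i},D_{2i}$ | $E_{1i},E_{2i}$ |
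|---|---|---|---|---|---|
| $-1,+1$ | $+1,-1$ | $+2,-2$ | $+1,-1$ | $-1,+1$ | $-1,+1$ |

The transformation $\Pi_2$ interchanges the two fields in each column. Barred fields transform in the conjugate way, and $q,\ell,u,d,e$ are invariant under $G$.

We also impose a flavor group $G_{\rm fl}$, which commutes with $G$ and does not act on the scalars. Its factors are:

- $\mathrm U(2)_q$, acting on $q_1,q_2$, and $\mathrm U(3)_\ell$, acting on $\ell$;
- $\mathrm U(1)_t$, with charge $+1$ for $q_3,C_a$ and $-1$ for $t,c,\bar C_a$;
- $\mathrm U(1)_u$, with charge $+1$ for $U_a$ and $-1$ for $u,\bar U_a$;
- $\mathrm U(3)_d$, with $D_a$ triplets and $d,\bar D_a$ antitriplets, and likewise $\mathrm U(3)_e$.

Anomalies of these global symmetries do not affect the perturbative arguments below.

Gauge invariance forbids all Yukawa couplings of the barred fields. For the other fields, $G_{\rm fl}$ determines which doublet meets which singlet, U(1) fixes the index $a$, and $\Pi_2$ equates the couplings in pairs. The most general invariant Yukawa Lagrangian is therefore

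$$
\begin{aligned}
-\mathcal L_{\rm Yuk}={}&y\,q_3(\Phi_1t+\Phi_2c)+x_c(C_1\Phi_1c+C_2\Phi_2t)\\
&+x_u\,U_a\Phi_au+x_d\,D_{ai}\Phi_a^\dagger d_i+x_e\,E_{ai}\Phi_a^\dagger e_i+\text{h.c.}
\end{aligned}\tag{7}
$$

The first term is the mirror coupling of Refs. [2,3], with $c$ in place of the new quark. The mass terms are

$$
-\mathcal L_{\rm mass}=\sum_{F=U,C,D,E}M_F\bar F_aF_a+\bar U_1\mu_uq+\mu_c\bar C_1q_2+\bar D_1\mu_dq+\bar E_1\mu_e\ell+\text{h.c.}\tag{8}
$$

Here $\mu_u$ is a row vector, and $\mu_d,\mu_e$ are $3\times3$ matrices. The large masses $M_F$ preserve $G\times G_{\rm fl}$. Only the mixing terms $\mu$ break it. We show in Section 5 that the form of eq. (8) is stable under renormalization.

To keep the formulae short we set $x_f=x$ and $M_F=M$ at the scale $M$, and write $z_f=\mu_f/M$. The all-orders arguments do not rely on these equalities. Collect $(U_1,C_1,D_{1i})$ into a column $F_1$, and similarly for $F_2$. The quark mass terms become $M\bar F_1(F_1+zq)+M\bar F_2F_2$, where $z$ is the $5\times3$ matrix with rows $z_u$, $(0,z_c,0)$ and $z_d$.

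Three doublets $\hat q$ remain massless. They are embedded as

$$
q=T\hat q,\qquad F_1=-zT\hat q,\qquad T^\dagger KT=1,\qquad K\equiv1+z^\dagger z,\tag{9}
$$

and all other quark doublets have mass at least $M$. The low-energy Yukawa couplings are

$$
-\mathcal L=(k_t\hat q)(\Phi_1t+\Phi_2c)+(k_c\hat q)\Phi_1c+(k_u\hat q)\Phi_1u+(k_d\hat q)_i\Phi_1^\dagger d_i+\text{h.c.},\tag{10}
$$

where $k_t=yT_3$, with $T_i$ the $i$th row of $T$. The rows of $-xzT$ are $k_u$, $k_c$ and $k_d$.

We now show that the couplings of $\Phi_1$ can be made exactly those of the SM, with any CKM matrix $V$, whenever $x^2>y_u^2+y_c^2+y_b^2$. The required values are

$$
k_u=(y_u,0,0),\qquad k_d=\mathrm{diag}(y_d,y_s,y_b)V^\dagger,\qquad
\begin{pmatrix}k_c\\k_t\end{pmatrix}=\Omega\begin{pmatrix}0&y_c&0\\0&0&y_t\end{pmatrix},\tag{11}
$$

where the unitary matrix $\Omega$ is a rotation of right-handed fields that we are free to choose. Define

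$$
N_0=1-\frac{k_u^\dagger k_u+k_d^\dagger k_d}{x^2},\qquad N=N_0-\frac{k_c^\dagger k_c}{x^2}.\tag{12}
$$

Choose $\Omega$ to diagonalize the hermitian matrix $y_iy_j(N_0^{-1})_{ij}$, $i,j\in\{c,t\}$, assigning the lower eigenvalue to $k_c$. Then

$$
k_cN_0^{-1}k_t^\dagger=0,\qquad k_cN_0^{-1}k_c^\dagger\le\frac{y_c^2}{1-(y_u^2+y_b^2)/x^2}<x^2 .
$$

The inequality makes $N$ positive definite. The equality gives $NN_0^{-1}k_t^\dagger=k_t^\dagger$, and hence $k_cN^{-1}k_t^\dagger=0$.

We can thus take the rows of $T$ to be orthonormal in the metric $N^{-1}$, with $T_3=k_t/y$ and $T_2=-k_c/(xz_c)$. The normalization fixes $y$ and $z_c$, and orthonormality means $T^\dagger T=N$. Finally, define $z$ by requiring $-xzT$ to have rows $k_u,k_c,k_d$. Its second row is $(0,z_c,0)$, as eq. (8) demands, and $T^\dagger KT=N+(1-N)=1$. This completes the construction.

The leptons are treated in the same way for $x>y_\tau$, with $K_e=1+z_e^\dagger z_e$ and $\det K_e=\prod_{l=e,\mu,\tau}(1-y_l^2/x^2)^{-1}$.

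For $x\gg y_b$, the matrices $T$ and $\Omega$ are nearly diagonal, and

$$
y\simeq y_t,\qquad xz_c\simeq y_c,\qquad |(z_d^\dagger z_d)_{23}|\simeq\frac{y_b^2|V_{cb}|}{x^2},\qquad y_t|\Omega_{12}|\simeq\eta\equiv\frac{y_cy_b^2|V_{cb}|}{x^2}.\tag{13}
$$

## 5 Radiative breaking of the symmetry

### 5.1 Results to all orders

Power divergences respect $G$, because all dimensionless couplings do. To treat the logarithms we use a mass-independent scheme. Let $\mathcal M$ be the full mass matrix of eq. (8), which joins the barred fields to the unbarred doublets. The barred fields have only gauge interactions, so the dimensionless couplings are invariant under arbitrary unitary rotations among barred fields with equal gauge charges.

The beta function of $\mathcal M$ is linear in $\mathcal M$. By this invariance it has the form $\mathcal M\Gamma$, where $\Gamma$ commutes with $G\times G_{\rm fl}$. The multiplets $(q_1,q_2)$, $q_3$, $U$, $C$, $D$, $E$ and $\ell$ are inequivalent and irreducible, so $\Gamma$ is diagonal and constant on each. The form of eq. (8) is therefore preserved. In particular, no term $\bar C_1q_3$ is generated.

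The beta function of $m_{ab}^2$ has one part linear in $m_{ab}^2$ and one part quadratic in the fermion masses. By the same invariance, the second part is linear in $\mathcal M^\dagger\mathcal M$. The scalars are singlets of $G_{\rm fl}$, so only the $G_{\rm fl}$-invariant component of $\mathcal M^\dagger\mathcal M$ can contribute. This matrix has three kinds of blocks:

- The heavy–heavy blocks $M_F^2$ are invariant under $G$.
- The light–light blocks $\mu^\dagger\mu$ are invariant under $G$, because $q$ and $\ell$ are.
- The mixed blocks $M_F\mu$ break $G$. Each joins two inequivalent representations of $G_{\rm fl}$, and so has no $G_{\rm fl}$-invariant component.

The fermion masses therefore renormalize only $m^2$. Moreover, $m^2$, $\Delta m^2$ and $m_{12}^2$ belong to inequivalent representations of $G$ and cannot mix. To all orders, for a renormalization scale $Q>M$,

$$
\frac{d\,\Delta m^2}{d\ln Q}=\gamma_\Delta\,\Delta m^2,\qquad \frac{d\,m_{12}^2}{d\ln Q}=\gamma_{12}\,m_{12}^2,\tag{14}
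$$

where $\gamma_\Delta$ and $\gamma_{12}$ depend only on the dimensionless couplings. If the two parameters vanish at $\Lambda$, they vanish down to $M$, where they acquire finite threshold corrections. We adopt this boundary condition. Small nonzero values are equally stable and simply add to the results below.

The threshold corrections are power series in the $z_f$, which we treat as spurions. Invariance under $\mathrm U(1)_u\times\mathrm U(3)_d\times\mathrm U(3)_e$ allows $z_u,z_d,z_e$ to enter the scalar effective action only through $X_f=z_f^\dagger z_f$. These matrices are neutral under U(1), so only $z_c$ can violate U(1). We also use the field redefinition $(F,\bar F)\to-(F,\bar F)$, which reverses the signs of $x$ and of every $z_f$.

Consider first a term that preserves U(1) but breaks $\Pi_2$. It is even in the $z_f$, and therefore even in $x$. It vanishes at $z_f=0$. It also vanishes at $x=0$, where the heavy fields can be assigned trivial transformations under $G$. Such a term thus contains a factor $x^2z_f^2$, which is at most of order $y_b^2$.

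A term with the U(1) charge of $\Phi_1^\dagger\Phi_2$ contains one net power of $z_c$ or its conjugate. That spurion is charged under the rephasing of $q_2$. Invariance under separate rephasings of $q_1$ and $q_2$ then requires a product of entries of $X_{u,d}$ that links index 2 to index 3. The term contains either $X_{23}$ or the much smaller $X_{21}X_{13}$, up to conjugation. It is odd in the $z_f$, and hence also odd in $x$. By eq. (13), the largest such factor is $|xz_c(X_d)_{23}|\simeq\eta$.

In the standard notation for the 2HDM quartic couplings, we conclude that at every loop order

$$
\frac{\Delta m^2}{M^2},\ \lambda_1-\lambda_2=\mathcal O(y_b^2),\qquad
\frac{m_{12}^2}{M^2},\ \lambda_6,\ \lambda_7=\mathcal O(\eta),\qquad \lambda_5=\mathcal O(\eta^2).\tag{15}
$$

Loops below $M$ obey the same selection rules, up to logarithms. Electroweak breaking does not spoil the U(1) rule, since $\langle\Phi_1\rangle$ preserves a combination of U(1) and hypercharge. In particular, top quark loops cannot misalign the model without the factor $\eta$.

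### 5.2 The one-loop coefficients

Take a constant neutral background $\Phi_a^0=\phi_a$. Let $\mathcal Y$ be the resulting mass matrix from eq. (7), with rows labeled by singlets and columns by doublets. For the quarks of each electric charge, the one-loop potential [17] is

$$
-6\int\frac{d^4p}{(2\pi)^4}\ln\det\big(p^2+\mathcal M^\dagger\mathcal M+\mathcal Y^\dagger\mathcal Y\big).
$$

With $\sigma=p^2/M^2$, the part quadratic in $\phi_a$ is

$$
\mathcal V^{(2)}=-\frac{3M^2}{8\pi^2}\int_0^\infty d\sigma\,\mathrm{Tr}\big(\mathcal Y\mathcal G\mathcal Y^\dagger\big),\qquad
\mathcal G=1-\mathcal M^\dagger(p^2+\mathcal M\mathcal M^\dagger)^{-1}\mathcal M.\tag{16}
$$

The fields $F_2$ do not mix with $F_1$ or $q$, and the blocks we need are

$$
\mathcal G_{F_1F_1}=1-\frac1{\sigma+1+zz^\dagger},\qquad
\mathcal G_{F_2F_2}=1-\frac1{\sigma+1},\qquad
\mathcal G_{F_1q}=-z\frac1{\sigma+K}.\tag{17}
$$

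Summing over the rows $t,c,u,d_i$ of $\mathcal Y$ gives

$$
\mathrm{Tr}\big(\mathcal Y\mathcal G\mathcal Y^\dagger\big)=y^2\mathcal G_{q_3q_3}\big(|\phi_1|^2+|\phi_2|^2\big)+x^2\sum_a|\phi_a|^2\,\mathrm{Tr}\,\mathcal G_{F_aF_a}+\big(xy\,\phi_1\phi_2^*\,\mathcal G_{C_1q_3}+\text{c.c.}\big).\tag{18}
$$

The term proportional to $y^2$ is symmetric, because the charm loop cancels the top loop in $\Delta m^2$.

For a positive matrix $B$, $\int_0^\infty d\sigma\,[(\sigma+1)^{-1}-(\sigma+B)^{-1}]=\ln B$. Using this and $\det(1+zz^\dagger)=\det K$, and adding the leptons, we find

$$
\Delta m^2=\frac{x^2M^2}{8\pi^2}\big(3\ln\det K+\ln\det K_e\big),\qquad
m_{12}^2=\frac{3M^2}{8\pi^2}\,xy\,z_c\,(\ln K)_{32}.\tag{19}
$$

These expressions are exact in the mixing parameters, and they are finite, as eq. (14) requires. Since $K,K_e\ge1$, $\Delta m^2$ is positive. The loops therefore select the vacuum near $\Phi_1$, which is the one in which all the charged fermions have their observed masses.

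For $x\gg y_b$, using $\det K=1/\det N$ and eq. (13),

$$
\Delta m^2\simeq\frac{3y_b^2+3y_c^2+y_\tau^2}{8\pi^2}M^2,\qquad
|m_{12}^2|\simeq\frac{3y_t\eta}{8\pi^2}M^2.\tag{20}
$$

Inserting this in eq. (4) gives, at leading order,

$$
|c_{\beta-\alpha}|\lesssim\frac{3\,y_t\,y_c\,y_b^2\,|V_{cb}|}{4\pi^2x^2}\,\frac{M^2}{m_H^2-m_h^2}.\tag{21}
$$

The couplings $\lambda_{6,7}$ of eq. (15) change this only at relative order $v^2/M^2$, up to logarithms.

## 6 Consequences of the model

For illustration take $x=0.3$ and the weak-scale values $y_t=0.94$, $y_b=0.016$, $y_c=0.0035$, $y_\tau=0.010$ and $|V_{cb}|=0.041$. We neglect the running between $M$ and $v$. Then $\eta\simeq4\times10^{-7}$, and the model compares with Refs. [2,3] as follows. The last column assumes $m_H=400$ GeV.

| $M$ | $\lvert\Delta m^2\rvert$ from eq. (5) | $\Delta m^2$ from eq. (20) | bound on $\lvert c_{\beta-\alpha}\rvert$ from eq. (21) |
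|---|---|---|---|
| 10 TeV | $(2.6\ \text{TeV})^2\ln(\Lambda/M)$ | $(34\ \text{GeV})^2$ | $2\times10^{-5}$ |
| 100 TeV | $(26\ \text{TeV})^2\ln(\Lambda/M)$ | $(340\ \text{GeV})^2$ | $2\times10^{-3}$ |

The splitting is reduced by a factor of about $6\times10^3\ln(\Lambda/M)$. A second doublet at a few hundred GeV needs no cancellation in $\Delta m^2$ or $m_{12}^2$, even when every new fermion weighs 100 TeV.

The model predicts the Yukawa couplings of that doublet. In the quark mass basis,

$$
|\rho_{tc}|\simeq y_t,\tag{22}
$$

and all its other Yukawa couplings are suppressed by $\eta$, by $\tan\beta$, or by small loop effects. The main decays are $H^+\to c\bar b$ and $H,A\to t\bar c,\ \bar tc$. The decay $t\to ch$ is suppressed by $c_{\beta-\alpha}^2$.

A large $\rho_{tc}$ normally conflicts with searches for same-sign top quarks. The $H$ and $A$ amplitudes cancel when the two states are degenerate [18], and Iguro [15] finds that this requires $|\lambda_5|\lesssim10^{-2}$. He remarks that a Peccei–Quinn symmetry could ensure the degeneracy, given a more elaborate Yukawa sector. Here it follows from eq. (15).

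Three effects remain observable:

- The usual charged-Higgs box diagram, with charm in the loop, raises the $B_s$ mass difference. At leading order the fractional shift is $m_t^4/(4m_W^2m_{H^\pm}^2S_0)\simeq0.07\,(400\ \text{GeV}/m_{H^\pm})^2$, where $S_0\simeq2.3$ is the SM box function.
- Eq. (7) of Ref. [15] gives a lepton-universal shift $\Delta C_9\simeq-0.4\,(400\ \text{GeV}/m_{H^\pm})^2$ in $b\to s\ell^+\ell^-$. This has the sign favored by the fit quoted there.
- The process $c\bar b\to H^+\to c\bar b$ produces a dijet resonance. Published recasts [15,16] already probe couplings of roughly this size at masses of a few hundred GeV.

We have not performed a collider analysis, so the range of $m_{H^\pm}$ allowed by the latest dijet data remains to be determined. By eq. (6), some coupling of this strength is present in any 2HDM in which the top Yukawa coupling respects the symmetry without a new partner.

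If such a coupling is excluded, the top and charm quarks can each be given their own heavy doublets, as the up quark was. The low-energy theory is then of Type I, and eq. (14) still holds. The top contribution to $\Delta m^2$ becomes $-(3x_t^2M^2/8\pi^2)\ln(1-y_t^2/x_t^2)$, where $x_t$ is the new coupling of the top sector. This removes the cutoff from eq. (5), but not the factor $y_t^2$.

As in Refs. [2–4], the common mass $m^2$ must still be tuned, the soft terms are inputs, and neutrino masses are omitted. The new fields raise the one-loop $\mathrm{SU}(2)_L$ beta-function coefficient from $-3$ to $21$, so a further completion is needed below about $10^4M$. Eqs. (19)–(21) do not depend on that scale, provided the completion breaks $G\times G_{\rm fl}$ only through eq. (8).
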